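\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sn}{\sigma_N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short proof of the first Szeg\H{o} limit theorem]
{A short proof of the first Szeg\H{o} limit theorem on multi-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Li and Zhou proved that
$$
\lim_{N\to\infty}(\det T_{\sn}\varphi)^{1/|\sn|}
=\exp\int_{\T^d}\log\varphi\,dm
$$
for every $\varphi\in L^1_+(\T^d)$, $1\le d\le\infty$, and every F{\o}lner
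sequence $\{\sn\}$ of $\Z^d$. We derive this from one instance of the
inequality between the arithmetic and geometric means. Inverting the matrix in
that inequality gives the lower bound, and inverting the symbol gives the upper
bound. The only limit in $N$ left to compute is linear, and it is checked on
monomials. We also give short proofs of their trace formula and of their two
theorems on the multiplicative truncation $\{1,\dots,N\}$. In the determinant
theorem for that truncation, the hypothesis $\essinf\varphi>0$ is weakened to
$\log\varphi\in L^1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le d\le\infty$, and let $m$ be the Haar probability measure of $\T^d$.
The characters of $\T^d$ are the monomials $z^\kappa$, $\kappa\in\Z^d$, where
$\Z^\infty$ stands for the finitely supported integer sequences. A symbol
$\varphi\in L^1(\T^d)$ and a non-empty finite set $\sigma\subset\Z^d$ determine
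the Toeplitz matrix
$$
T_\sigma\varphi=\{\widehat\varphi(\kappa'-\kappa)\}_{\kappa,\kappa'\in\sigma},
\qquad
\widehat\varphi(\kappa)=\int\varphi(z)z^{-\kappa}\,dm .
$$
For $\varphi\in L^1_+(\T^d)$, that is, for non-negative integrable $\varphi$, put
$$
D_\sigma(\varphi)=(\det T_\sigma\varphi)^{1/|\sigma|},
\qquad
G(\varphi)=\exp\int\log\varphi\,dm,
$$
with $\exp(-\infty)=0$. On the circle, these two geometric means are linked by a
theorem that originates in Szeg\H{o}'s paper \cite{Sz}; see \cite{Sim} for its
history.

\begin{thm}[First Szeg\H{o} Limit Theorem]
If $\varphi\in L^1_+(\T)$, then $D_{\{0,\dots,N-1\}}(\varphi)\to G(\varphi)$ as
$N\to\infty$.
\end{thm}

In several variables the intervals are replaced by a \emph{F{\o}lner sequence}.
This is a sequence of non-empty finite sets $\sn\subset\Z^d$ with
$$
\frac{|\sn\cap(\sn+\xi)|}{|\sn|}\longrightarrow1
\qquad\text{for each }\xi\in\Z^d .
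$$
B\'edos \cite{Bed} found the limiting eigenvalue distribution along such
sequences for bounded real symbols. His theorem gives the determinant limit
when $\varphi$ is also bounded away from zero. Guo, Li and Zhou removed both
restrictions, which for $d=\infty$ settled a question of Nikolski and
Pushnitski \cite{NP}.

\begin{thm}[{\cite[Theorem 1.6]{GLZ}}]\label{bounds}
For $\varphi\in L^1_+(\T^d)$ and every non-empty finite $\sigma\subset\Z^d$,
$$
G(\varphi)\le D_\sigma(\varphi)\le\|\varphi\|_1 .
$$
\end{thm}

\begin{thm}[{\cite[Theorem 1.7]{GLZ}}]\label{main}
For $1\le d\le\infty$, $\varphi\in L^1_+(\T^d)$ and every F{\o}lner sequence
$\{\sn\}$ of $\Z^d$,
$$
\lim_{N\to\infty}D_{\sn}(\varphi)=G(\varphi).
$$
\end{thm}

Theorem \ref{main} is the main subject of this paper. In \cite{GLZ}, the lower
bound comes from outer functions and an induction on the number of variables.
The upper bound comes from B\'edos's theorem, asymptotics of mixed traces and a
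cluster point argument. Over countable amenable groups, Li and Thom
\cite[Theorem 1.4]{LT} proved the analogue for bounded positive symbols. Austin
\cite[Theorem A]{Aus} proved it for all positive definite functions, by
operator-algebraic methods, and his result contains Theorem \ref{main}.

The most direct earlier proof known to us is due to Camper and Mitkovski
\cite{CM}. For convex $f$, they enclose $\Tr f(T_\sigma\varphi)$ between the two
Berezin--Lieb bounds. They use the concentration of the reproducing kernels to
show that the Berezin transforms of $\varphi$ converge in $L^1$. They then pass
to the limit inside $f$ by Vitali's theorem, and reach the logarithm by
regularization.

Our proof rests on the single inequality
\begin{equation}\label{key}
(\det B)^{1/|\sigma|}\,G(\psi)\le\frac1{|\sigma|}\Tr(B\,T_\sigma\psi)
\qquad(B\ge0,\ \psi\ge0).
\end{equation}
The choice $B=(T_\sigma\varphi+\eps I)^{-1}$, $\psi=\varphi$ gives the lower
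bound. The choice $B=T_\sigma\varphi$, $\psi=(\varphi+\eps)^{-1}$ gives the
upper bound, because the right side is then the trace of a product of two
Toeplitz matrices. That trace is linear in each symbol, so its limit can be read
off from monomials. The proof needs no second Berezin--Lieb inequality, kernel
concentration, norm convergence of Berezin transforms or uniform integrability,
and it uses no earlier Szeg\H{o} theorem.

The ingredients are classical. The weights used to prove \eqref{key} are those
of Berezin \cite{Ber} and Lieb \cite{Lieb}, and our lower bound is in substance
the one in \cite{CM}. Testing against $(\varphi+\eps)^{-1}$ is the usual route
to the variational formula
$G(\varphi)=\inf_\psi G(\psi)^{-1}\int\varphi\psi\,dm$. The operator version of
that formula goes back to Arveson \cite{Arv}; it and the determinant--trace
inequality are among the tools of \cite{Aus}. The matrix of the reciprocal
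symbol is a familiar approximate inverse, used also in \cite[Lemma 3.3]{GLZ}.
Our contribution is the reduction of both halves of the theorem to \eqref{key}.

The remaining limit theorems of \cite{GLZ} have short proofs too. The first
concerns traces.

\begin{thm}[{\cite[Theorem 1.8]{GLZ}}]\label{trace}
Let $\varphi$ and $\{\sn\}$ be as in Theorem \ref{main}. If $f\in C[0,\infty)$
and $f(x)/x$ has a finite limit at infinity, then
$$
\lim_{N\to\infty}\frac1{|\sn|}\Tr f(T_{\sn}\varphi)=\int f(\varphi)\,dm .
$$
\end{thm}

Now take $d=\infty$ and list the primes as $p_1<p_2<\cdots$. We identify
$q=\prod_jp_j^{\alpha_j}\in\Q_+$ with $\alpha(q)=(\alpha_j)\in\Z^\infty$. For
$\sigma\subset\N$, this makes $T_\sigma\varphi$ the multiplicative Toeplitz
matrix $\{\widehat\varphi(j/i)\}_{i,j\in\sigma}$. Since
$$
|\sigma\triangle\tfrac ab\sigma|
\le|\sigma\triangle a\sigma|+|\sigma\triangle b\sigma|
\qquad(a,b\in\N),
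$$
it suffices to test the F{\o}lner condition on multiplication by positive
integers. Thus Theorems \ref{main} and \ref{trace} include their multiplicative
forms \cite[Theorems 1.9 and 1.10]{GLZ}. The sets $[N]=\{1,\dots,N\}$ fail the
F{\o}lner condition, but limits along them still exist.

\begin{thm}[{\cite[Theorem 1.11]{GLZ}}]\label{natural}
Let $\varphi\in L^\infty(\T^\infty)$ be real, and put
$J=[\essinf\varphi,\esssup\varphi]$. There is a probability measure $\mu$ on $J$
with
$$
\lim_{N\to\infty}\frac1N\Tr f(T_{[N]}\varphi)=\int f\,d\mu
\qquad\text{for all }f\in C(J).
$$
When $\varphi$ is a function of finitely many variables, $\mu$ is carried by a
countable set.
\end{thm}

\begin{thm}\label{naturaldet}
If $\varphi\in L^1_+(\T^\infty)$ and $\log\varphi\in L^1(\T^\infty)$, then
$D_{[N]}(\varphi)$ converges to a number in $[G(\varphi),\|\varphi\|_1]$.
\end{thm}

\noindent
The case $\essinf\varphi>0$ of Theorem \ref{naturaldet} is
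\cite[Theorem 1.12]{GLZ}.

Section \ref{two} contains the whole proof of Theorems \ref{bounds} and
\ref{main}, and depends on nothing after it. Theorem \ref{trace} is proved in
Section \ref{three}, and the two non-F{\o}lner theorems in Section \ref{four}.
Section \ref{five} gives a consequence for dilation systems.

\section{Proofs of Theorem \ref{bounds} and Theorem \ref{main}}\label{two}

Put $n=|\sigma|$, and let $e(z)$ be the column vector
$(z^\kappa)_{\kappa\in\sigma}$. Then
\begin{equation}\label{frame}
T_\sigma\psi=\int\psi\,ee^*\,dm,\qquad T_\sigma1=I,\qquad \|e(z)\|^2=n .
\end{equation}
In particular, $T_\sigma$ preserves order, and every $n\times n$ matrix $B$
satisfies
\begin{equation}\label{pair}
\Tr(B\,T_\sigma\psi)=\int\psi\,e^*Be\,dm .
\end{equation}

\begin{lem}\label{amgm}
Inequality \eqref{key} holds for every positive semidefinite $n\times n$ matrix
$B$ and every $\psi\in L^1_+(\T^d)$.
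\end{lem}

\begin{proof}
The right side is non-negative by \eqref{pair}, so we may assume that
$\det B>0$ and $\log\psi\in L^1$. Write $B=\sum_jb_jv_jv_j^*$ with
$v_1,\dots,v_n$ orthonormal, and set $w_j(z)=|v_j^*e(z)|^2/n$. By \eqref{frame},
\begin{equation}\label{weights}
\sum_jw_j(z)=1,\qquad\int w_j\,dm=\frac1n .
\end{equation}
So $w_j(z)\,dm(z)$ is a probability measure on $\{1,\dots,n\}\times\T^d$. With
respect to it, the function $(j,z)\mapsto b_j\psi(z)$ has arithmetic mean
$\frac1n\Tr(B\,T_\sigma\psi)$, by \eqref{pair}. By \eqref{weights}, its
geometric mean is
$$
\exp\Big(\frac1n\sum_j\log b_j+\int\log\psi\,dm\Big)=(\det B)^{1/n}G(\psi).
$$
The geometric mean does not exceed the arithmetic mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
Take $B=(T_\sigma\varphi+\eps I)^{-1}$ and $\psi=\varphi$ in \eqref{key}. The
right side is at most $1$, so
$G(\varphi)\le\det(T_\sigma\varphi+\eps I)^{1/n}$. Let $\eps\downarrow0$. For
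the second inequality, take $B=T_\sigma\varphi$ and $\psi=1$.
\end{proof}

\begin{lem}\label{linear}
If $\{\sn\}$ is a F{\o}lner sequence, $\varphi\in L^1(\T^d)$, and
$\psi\in L^\infty(\T^d)$ is real, then
$$
\lim_{N\to\infty}\frac1{|\sn|}\Tr(T_{\sn}\varphi\,T_{\sn}\psi)
=\int\varphi\psi\,dm .
$$
\end{lem}

\begin{proof}
By \eqref{frame}, $\|T_\sigma\psi\|\le\|\psi\|_\infty$. Hence, by \eqref{pair},
the normalized traces are linear functionals of $\varphi\in L^1$ of norm at most
$\|\psi\|_\infty$, and so is the integral on the right. Trigonometric
polynomials are dense in $L^1$, so it suffices to take $\varphi=z^\xi$. In that
case
$$
\frac1{|\sn|}\Tr(T_{\sn}z^\xi\,T_{\sn}\psi)
=\frac{|\sn\cap(\sn+\xi)|}{|\sn|}\,\widehat\psi(-\xi)
\longrightarrow\int z^\xi\psi\,dm .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $B=T_{\sn}\varphi$ and $\psi=(\varphi+\eps)^{-1}$ in \eqref{key}. Since
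$\psi$ is bounded and $G(\psi)=1/G(\varphi+\eps)$, Lemma \ref{linear} gives
$$
\limsup_{N\to\infty}D_{\sn}(\varphi)
\le G(\varphi+\eps)\int\frac{\varphi}{\varphi+\eps}\,dm\le G(\varphi+\eps).
$$
As $\eps\downarrow0$, monotone convergence gives
$G(\varphi+\eps)\to G(\varphi)$, including when $G(\varphi)=0$. Finally,
$D_{\sn}(\varphi)\ge G(\varphi)$ for all $N$ by Theorem \ref{bounds}.
\end{proof}

The same proof works on any compact Abelian group, with its characters in place
of the monomials.

\section{Proof of Theorem \ref{trace}}\label{three}

For real $\varphi\in L^1(\T^d)$, write
$\tau_\sigma(f,\varphi)=|\sigma|^{-1}\Tr f(T_\sigma\varphi)$. Test functions $f$
may be assumed real. The first lemma uses the same comparison of eigenvalues as
the proof of \cite[Theorem 2.2]{GLZ}.

\begin{lem}\label{lip}
If $f$ is $L$-Lipschitz on $\R$ and $\varphi,\psi\in L^1(\T^d)$ are real, then
$$
|\tau_\sigma(f,\varphi)-\tau_\sigma(f,\psi)|\le L\|\varphi-\psi\|_1 .
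$$
\end{lem}

\begin{proof}
Let $\lambda_j(\varphi)$ be the $j$-th smallest eigenvalue of $T_\sigma\varphi$,
and put $\chi=\max\{\varphi,\psi\}$. By the min-max principle, $\lambda_j(\chi)$
is at least as large as $\lambda_j(\varphi)$ and $\lambda_j(\psi)$. Hence
$$
|\lambda_j(\varphi)-\lambda_j(\psi)|
\le2\lambda_j(\chi)-\lambda_j(\varphi)-\lambda_j(\psi).
$$
The average of the right side over $j$ is
$\int(2\chi-\varphi-\psi)\,dm=\|\varphi-\psi\|_1$.
\end{proof}

The second lemma is the classical method of moments \cite{GS}. For a finite set
$F\subset\Z^d$, let $\rho_\sigma(F)$ be the proportion of $\kappa\in\sigma$ for
which $\kappa+F\subset\sigma$.

\begin{lem}\label{moments}
Suppose that $\rho_{\sn}(F)$ converges for every finite $F\subset\Z^d$. Then
$\tau_{\sn}(f,\varphi)$ converges for every real $\varphi\in L^1(\T^d)$ and
every Lipschitz function $f$ on $\R$. If $\rho_{\sn}(F)\to1$ for every finite
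$F$, the limit is $\int f(\varphi)\,dm$.
\end{lem}

\begin{proof}
First let $\varphi$ be a real trigonometric polynomial. For $r\ge1$, multiplying
out the matrices gives the finite sum
$$
\tau_\sigma(x^r,\varphi)=\sum_{\xi_1+\dots+\xi_r=0}
\widehat\varphi(\xi_1)\cdots\widehat\varphi(\xi_r)\,
\rho_\sigma\big(\{\xi_1+\dots+\xi_j:1\le j\le r\}\big).
$$
It converges along $\{\sn\}$, and the limit is $\int\varphi^r\,dm$ if all the
proportions tend to $1$. The eigenvalues lie in
$[-\|\varphi\|_\infty,\|\varphi\|_\infty]$, so the Weierstrass theorem extends
both conclusions to continuous $f$.

In general, choose real trigonometric polynomials $\varphi_k\to\varphi$ in
$L^1$. By Lemma \ref{lip}, $\tau_{\sn}(f,\varphi_k)\to\tau_{\sn}(f,\varphi)$
uniformly in $N$. Also $\int f(\varphi_k)\,dm\to\int f(\varphi)\,dm$. Both
conclusions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
For a F{\o}lner sequence,
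$1-\rho_{\sn}(F)\le\sum_{\xi\in F}(1-\rho_{\sn}(\{\xi\}))\to0$. So Lemma
\ref{moments} proves the theorem for Lipschitz functions.

For general $f$ and $\eta>0$, the function $f(x)/(1+x)$ is uniformly within
$\eta$ of a continuous, piecewise linear, eventually constant function $h$. Then
$g(x)=(1+x)h(x)$ is Lipschitz on $[0,\infty)$, and we extend it by $g(0)$ to
$x<0$. We have $|f(x)-g(x)|\le\eta(1+x)$ for $x\ge0$. The eigenvalues of
$T_{\sn}\varphi$ are non-negative and have mean $\|\varphi\|_1$. Hence replacing
$f$ by $g$ changes each of $\tau_{\sn}(f,\varphi)$ and $\int f(\varphi)\,dm$ by
at most $\eta(1+\|\varphi\|_1)$. Let $\eta\to0$.
\end{proof}

\section{Proofs of Theorem \ref{natural} and Theorem \ref{naturaldet}}
\label{four}

Let $F\subset\Q_+$ be finite. Let $b$ be its least common denominator, and put
$a=\max(F\cup\{1\})$. An integer $i\in[N]$ satisfies $iF\subset[N]$ exactly when
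$b\mid i$ and $i\le N/a$. Therefore
$$
\rho_{[N]}(F)=\frac1N\Big\lfloor\frac N{ab}\Big\rfloor
\longrightarrow\frac1{ab},
$$
and Lemma \ref{moments} applies to the sets $[N]$.

\begin{proof}[Proof of Theorem \ref{natural}]
The eigenvalues of $T_{[N]}\varphi$ lie in $J$, and Lipschitz functions are
dense in $C(J)$. So $\lim_N\tau_{[N]}(f,\varphi)$ exists for all $f\in C(J)$.
This is a positive functional taking the value $1$ at $f=1$, and we let $\mu$ be
its representing measure.

Suppose that $\varphi$ depends only on $z_1,\dots,z_k$. We use the block
decomposition from the proof of \cite[Theorem 4.4]{GLZ}. Let $S$ be the set of
positive integers with no prime factor larger than $p_k$. Each $i\in\N$ is
uniquely $s\ell$, with $s\in S$ and $\ell$ coprime to $p_1\cdots p_k$. The entry
$\widehat\varphi(j/i)$ vanishes unless $i$ and $j$ have the same $\ell$. Thus
$T_{[N]}\varphi$ is the direct sum, over such $\ell\le N$, of the matrices
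$A_{\lfloor N/\ell\rfloor}$, where $A_t=T_{S\cap[t]}\varphi$.

Let $\Lambda_R$ be the finite set of eigenvalues of $A_1,\dots,A_R$. An
eigenvalue of $T_{[N]}\varphi$ outside $\Lambda_R$ comes from a block with
$\ell\le N/R$. These blocks have total size at most $N\eta_R$, where
$$
\eta_R=\sum_{s\in S}\min\{1/s,1/R\}.
$$
Since $\Lambda_R$ is closed, weak convergence gives
$\mu(\Lambda_R)\ge1-\eta_R$. Moreover $\eta_R\to0$, because
$\sum_{s\in S}1/s=\prod_{j\le k}(1-1/p_j)^{-1}<\infty$. So $\mu$ is carried by
$\bigcup_R\Lambda_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{naturaldet}]
For $\eps>0$, the function $\log(x+\eps)$ is Lipschitz on $[0,\infty)$. By Lemma
\ref{moments}, $\log D_{[N]}(\varphi+\eps)$ converges as $N\to\infty$.

The eigenvalues $\lambda_j$ of $T_{[N]}\varphi$ are positive by Theorem
\ref{bounds}. Let $w_j$ be the weights of Lemma \ref{amgm} for
$B=T_{[N]}\varphi$. Then $\lambda_j$ is the mean of $\varphi$ for the
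probability measure $Nw_j\,dm$. The function $g(x)=\log(1+\eps/x)$ is convex on
$(0,\infty)$, so Jensen's inequality and \eqref{weights} give
$$
0\le\log\frac{D_{[N]}(\varphi+\eps)}{D_{[N]}(\varphi)}
=\frac1N\sum_jg(\lambda_j)\le\int g(\varphi)\,dm
=\log\frac{G(\varphi+\eps)}{G(\varphi)} .
$$
The last expression does not depend on $N$, and it tends to $0$ as
$\eps\downarrow0$. Thus $\log D_{[N]}(\varphi)$ is a uniform limit of convergent
sequences, and so it converges. Theorem \ref{bounds} gives the bounds on the
limit.
\end{proof}

\section{An application to Gram determinants}\label{five}

Let $\{u_n\}_{n\in\N}$ be an orthonormal basis of a Hilbert space, and define
isometries by $V_iu_n=u_{in}$. The Gram determinants of the system $\{V_ih\}$
along F{\o}lner sequences are evaluated in \cite[Proposition 5.1]{GLZ}. Theorem
\ref{naturaldet} lets us treat the natural truncation as well, for every
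$h\ne0$.

\begin{prop}
Let $h=\sum_na_nu_n\ne0$, and let $r$ be the least index with $a_r\ne0$. Then
$$
\lim_{N\to\infty}
\big(\det\{\langle V_ih,V_jh\rangle\}_{i,j=1}^N\big)^{1/N}
$$
exists and lies in $[\,|a_r|^2,\|h\|^2\,]$.
\end{prop}

\begin{proof}
Put $\varphi=|\sum_na_nz^{\alpha(n)}|^2$. Then $\|\varphi\|_1=\|h\|^2$, and for
finite $\sigma\subset\N$ the Gram matrix of $\{V_ih\}_{i\in\sigma}$ is
$T_\sigma\varphi$. Project these vectors orthogonally onto the span of
$\{u_{jr}\}_{j\in\sigma}$. This does not increase their Gram determinant, and
the projected vectors have a triangular coefficient matrix with $a_r$ on the
diagonal. Hence $D_\sigma(\varphi)\ge|a_r|^2$.

Apply Theorem \ref{main} to the F{\o}lner sequence whose $N$-th set consists of
the divisors of $(p_1\cdots p_N)^N$. It gives $G(\varphi)\ge|a_r|^2$. In
particular $\log\varphi\in L^1$, as is known from \cite{AOS}. Theorem
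\ref{naturaldet} now applies.
\end{proof}

\end{document}
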